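\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Floer trajectories, Morse-Bott Hamiltonians,\\ and cascades of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Crit}{\operatorname{Crit}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
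\maketitle

\begin{abstract}
Let $H$ be a Hamiltonian whose $1$-periodic orbits form Morse-Bott manifolds of any dimension, and let $H+\delta K$ be a nondegenerate perturbation. Assuming transversality and the absence of bubbling, we identify the compactified moduli spaces of Floer trajectories of $H+\delta K$ with the compactified moduli spaces of cascades of $H$, for all values of the index. The identifications are diffeomorphisms of manifolds with corners and commute with breaking, so that the two flow categories are isomorphic. The case of circles of orbits and zero-dimensional moduli spaces is the Correspondence Theorem of Bourgeois and Oancea.
\end{abstract}

\tableofcontents

\section{Introduction}

There are two ways of doing Floer theory with a Hamiltonian $H$ whose $1$-periodic orbits come in families. One can pass to a nondegenerate perturbation $H_\delta=H+\delta K$. Or one can keep $H$ and use the cascades of Bourgeois~\cite{B} and Frauenfelder~\cite{Fr}, which are chains of Floer cylinders joined by gradient fragments in the manifolds of orbits. The Correspondence Theorem of Bourgeois and Oancea~\cite[Theorem~3.7]{BO} matches the \emph{rigid} objects on the two sides when $H$ is autonomous and the families are \emph{circles}. The purpose of this paper is to remove both restrictions, and to compare the entire compactified moduli spaces together with the way they break.

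The closest later results known to us are the following. Banyaga and Hurtubise~\cite{BH} treat critical manifolds of any dimension, for rigid trajectories of a function on a finite dimensional manifold. Yao~\cite{Y} treats rigid holomorphic curves asymptotic to Morse-Bott tori in a contact $3$-manifold. He expects his gluing to extend to larger families of orbits, and singles out a correspondence between higher dimensional moduli spaces as a harder question. Oh and Zhu~\cite{OZ2} glue two curves along one gradient segment of prescribed positive length, assuming that they are immersed at the junctions; length zero is handled by a different method in~\cite{OZ1}. For Morse-Bott theories developed without the limit $\delta\to0$ we refer to~\cite{CK,Sc,Z}. For a fixed nondegenerate Hamiltonian, smooth structures with corners are due to Fukaya, Oh, Ohta and Ono~\cite{FOOO} and to Large~\cite{La}.

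\medskip

The paper is arranged as follows. Section~\ref{sec:floer} fixes the setting. Section~\ref{sec:cat} introduces the spaces of cascades and states the Correspondence Theorem~\ref{thm:main}. Section~\ref{sec:proofs} deals in turn with transversality, compactness, gluing, and the passage from local to global. The estimates on long cylinders which underlie compactness and gluing are proved in the Appendix.

\medskip

Here is an informal account of the result. The average $f(x)=\int K(\theta,x(\theta))\,d\theta$ is assumed to be a Morse function on each manifold of orbits of $H$. Its critical points then label the orbits of $H_\delta$. For two such points $p,q$ let $\oM_\delta(p,q)$, $\delta>0$, be the space of broken Floer trajectories of $H_\delta$, and let $\oM_0(p,q)$ be the space of broken cascades.

\medskip
\noindent{\bf Theorem.} {\it Assume that the cascades are transversally cut out and that no bubbling occurs. For $\delta>0$ small the following hold, whatever the dimensions of the manifolds of orbits and of the moduli spaces.
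\begin{enumerate}
\item The Floer trajectories of $H_\delta$ from $p$ to $q$ are regular.
\item There are diffeomorphisms of compact manifolds with corners $\Psi_\delta:\oM_0(p,q)\to\oM_\delta(p,q)$, such that $\Psi_\delta(w)$ converges to $w$ as $\delta\to0$.
\item They commute with concatenation: $\Psi_\delta(w\#w')=\Psi_\delta(w)\#\Psi_\delta(w')$.
\end{enumerate}}

Both assumptions are satisfied for a dense set of data on the atoroidal manifolds considered in~\cite{BO}, see Corollary~\ref{cor:ator}. We impose no symmetry and no normal form on $H$, $K$ or the almost complex structure. In particular the gradient lines of $f$ need not solve the Floer equation of $H_\delta$.

In positive dimension one has to glue uniformly along gradient fragments whose length ranges from $0$ to $\infty$, both included. A neck of length $L$ near a manifold of orbits has two natural parameters, $1/L$ and $T=\delta L$, whose product is $\delta$. As $\delta\to0$ this hyperbola degenerates into two half-axes. Along one of them two Floer cylinders of $H$ are glued together, and along the other a gradient fragment grows between them. The function
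$$
t=T-1/L
$$
is a coordinate on every fiber, including the singular one. We describe necks by a boundary value problem, an idea which goes back to Shilnikov~\cite{Sh} and which is used for gluing in~\cite[\S\S18--19]{KM} and~\cite{FW}. The main point is to measure the \emph{velocity} of a neck against the weight
$$
\delta+1/L+e^{-\lambda s}+e^{-\lambda(L-s)} .
$$
A single contraction argument then covers all regimes and bounds all derivatives with respect to $\log\delta$ and $\log L$. This is enough regularity to run Ehresmann's argument down to $\delta=0$.

Two matters are left aside. We do not use virtual techniques, so transversality and absence of bubbling are hypotheses. Orientations are transported by $\Psi_\delta$, as in the definition of the Morse-Bott differential in~\cite{BO}, but we do not extend the fibered product sign formula of~\cite[Proposition~3.9]{BO}.

\section{Floer trajectories}\label{sec:floer}

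Let $(W,\omega)$ be a symplectic manifold without boundary and let $J=(J_\theta)$, $\theta\in S^1=\R/\Z$, be a smooth family of compatible almost complex structures. Let $H,K:S^1\times W\to\R$ be smooth, with $K$ compactly supported, and put $H_\delta:=H+\delta K$. Our sign convention is $\omega(X_H,\cdot)=dH$, and we assume that the flow $\phi_H^\theta$ is complete.

We assume that $H$ is {\bf Morse-Bott}: the fixed point set of $\phi_H^1$ is a finite disjoint union of closed connected submanifolds $S$, with $T_xS=\ker(d\phi_H^1(x)-1)$. We identify fixed points with orbits $x:S^1\to W$. The points $(\theta,x(\theta))$ form a compact submanifold $\Sigma\subset S^1\times W$.

We write $\sH^r$ for the $L^2$-Sobolev spaces. Let $\Lambda$ be the smallest covering of the loop space $\sH^{3/2}(S^1,W)$ on which the action functional
$$
\cA_\delta=\cA_0-\delta f,\qquad d\cA_0(\gamma)\zeta=\int_{S^1}\omega(\dot\gamma-X_H,\zeta)\,d\theta,\qquad f(\gamma):=\int_{S^1}K(\theta,\gamma(\theta))\,d\theta
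$$
is single valued. We give it a distance which is invariant under deck transformations. The covering is trivial if $\omega$ is {\bf atoroidal}, that is, if it integrates to zero on all tori. From now on $S$ denotes a component of $\Crit(\cA_0)\subset\Lambda$. It is compact, and we call it a {\bf critical manifold}.

We assume that $f|_S$ is a Morse function for every $S$. Any collection of functions on the manifolds of orbits comes from some $K$, because $\Sigma$ is embedded. We denote by $X$ the gradient of $f|_S$ for the $L^2$-metric $\int\omega(\cdot,J_\theta\cdot)\,d\theta$, by $\varphi_T$ its flow, and by $\Crit(f)$ the set of its zeroes on all critical manifolds. For small $\delta>0$ the orbits of $H_\delta$ are nondegenerate, and consist of one orbit $p_\delta$ near each $p\in\Crit(f)$. This is recalled in the Appendix, where we also fix a smooth retraction $\pi$ of a neighbourhood of $S$ onto $S$.

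A {\bf Floer cylinder} is a solution $u:\R\to\Lambda$ of
\begin{equation}\label{eq:floer}
\p_su=V_\delta(u),\qquad V_\delta(\gamma):=-J_\theta(\dot\gamma-X_{H_\delta}),
\end{equation}
which converges to orbits at both ends. Its energy $\int|\p_su|^2$ equals the drop of $\cA_\delta$. It is {\bf regular} if the linearized operator $D_u$ is onto. For $\delta=0$ this operator acts on sections which converge to tangent vectors of the critical manifolds, at an exponential rate smaller than the spectral gap. We use the following standard facts.
\begin{itemize}
\item The operator $D_u$ is Fredholm. Its kernel and its surjectivity do not depend on the Sobolev spaces or on the rate, and it is onto as soon as $D_u\zeta=h$ can be solved for all compactly supported $h$. Regular cylinders form smooth manifolds with smooth asymptotic evaluation maps~\cite{B,BO,Sa,Sc}.
\item Solutions of~\eqref{eq:floer}, of $D_u\zeta=0$, and of the adjoint equation are determined by their restriction to an open set. The zeroes of $\p_su$ are isolated unless $u$ is constant~\cite{FHS}.
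\end{itemize}

Let $p\ne q$ be in $\Crit(f)$ and $\delta>0$. We denote by $\cM_\delta(p,q)$ the space of Floer cylinders from $p_\delta$ to $q_\delta$ modulo translation. We denote by $\oM_\delta(p,q)$ the space of {\bf broken trajectories}, which are the finite chains of nonconstant such cylinders leading from $p_\delta$ to $q_\delta$. For $\delta=0$ we denote by $\cM(S,S')$ the space of nonconstant Floer cylinders from $S$ to $S'$ modulo translation.

\section{The Morse-Bott flow category}\label{sec:cat}

\begin{definition}
An {\bf unbroken cascade} from $p\in S_0$ to $q\in S_m$ is either a nonconstant flow line of $X$ modulo translation (if $m=0$), or a tuple
$$
(c_0,[u_1],c_1,\dots,[u_m],c_m),\qquad [u_j]\in\cM(S_{j-1},S_j).
$$
Here the {\bf fragment} $c_j$ is a flow line of $X$ in $S_j$. It is defined on $(-\infty,0]$ for $j=0$, on $[0,\infty)$ for $j=m$, and on $[0,T_j]$ with $0\le T_j<\infty$ otherwise. Each entry ends where the next one starts, $c_0(-\infty)=p$ and $c_m(\infty)=q$. A {\bf cascade} is a finite chain $w=w_0\#\cdots\#w_l$ of unbroken cascades. The set of cascades from $p$ to $q$ is $\oM_0(p,q)$.
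\end{definition}

Fixing the breaking points, the critical manifolds, and the set of lengths $T_j$ which vanish defines a {\bf stratum}. A stratum of unbroken cascades is $(W^u(p)\cap W^s(q))/\R$ if $m=0$, and otherwise it is
\begin{equation}\label{eq:fiber}
W^u(p)\times_{S_0}\cM(S_0,S_1)\times_{S_1}\mathcal G_1\times_{S_1}\cdots\times_{S_{m-1}}\cM(S_{m-1},S_m)\times_{S_m}W^s(q).
\end{equation}
Here $\mathcal G_j$ is $S_j\times\{0\}$ or $S_j\times(0,\infty)$, and is mapped to $S_j\times S_j$ by $(x,T)\mapsto(x,\varphi_T(x))$. An unbroken cascade is {\bf regular} if its cylinders are regular and the intersection or fibered product defining its stratum is transverse at it. A cascade is regular if its unbroken factors are.

\begin{proposition}\label{prop:generic}
Assume that $\omega$ is atoroidal and that $X$ is Morse-Smale. Let $O\subset S^1\times W$ be a neighbourhood of $\Sigma$. Then $J$ is a $C^\infty$-limit of almost complex structures which agree with $J$ along $\Sigma$ and outside $O$, and for which all cascades are regular.
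\end{proposition}

The Morse-Smale condition can be arranged beforehand by a small perturbation of $f$, hence of $K$.

We now put a topology on
$$
\oM_{[0,\delta_0]}(p,q):=\bigcup_{0\le\delta\le\delta_0}\{\delta\}\times\oM_\delta(p,q).
$$
Let $|w|\subset\Lambda$ be the closure of the image of $w$. Choose continuous functions $\chi_S:\Lambda\to[0,1]$ with disjoint supports, equal to $1$ near $S$. Define $T_S(w)\in[0,\infty]$ as the sum of $\delta\int\chi_S(u(s))\,ds$ over the cylinders of $w$ if $\delta>0$, and as the total length of the fragments in $S$ if $\delta=0$. We use the coarsest topology for which $\delta$, all the $T_S$, and $|w|$ with the Hausdorff distance are continuous.

The action is strictly monotone along cylinders, and so is $f$ along nonconstant fragments. Hence $\delta$ and $|w|$ determine $w$, except for the lengths of fragments which rest at a critical point, and these are recorded by the $T_S$. The topology is therefore metrizable. Proposition~\ref{prop:compact} shows that it implies convergence up to shifts in the usual sense.

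Let $\cQ$ be a set of pairs $(p,q)$ which is invariant under deck transformations and finite modulo these. We call it {\bf saturated} if $(p,r),(r,q)\in\cQ$ whenever $(p,q)\in\cQ$ and some cascade from $p$ to $q$ breaks at $r$. Our two hypotheses are as follows.
\begin{description}
\item[(C)] For some $\delta_0>0$, the cylinders which occur in $\oM_{[0,\delta_0]}(p,q)$, $(p,q)\in\cQ$, lie in a compact subset of $W$ and have uniformly bounded first derivatives.
\item[(R)] All cascades in $\oM_0(p,q)$, $(p,q)\in\cQ$, are regular.
\end{description}

\begin{theorem}[{\bf Correspondence Theorem}]\label{thm:main}
Let $\cQ$ be saturated and satisfy {\rm(C)} and {\rm(R)}. There is $\delta_1>0$ such that the following hold for all $(p,q)\in\cQ$.
\begin{enumerate}
\item For $0<\delta\le\delta_1$ all elements of $\cM_\delta(p,q)$ are regular, and $\oM_\delta(p,q)$ is a compact smooth manifold with corners. Its interior is $\cM_\delta(p,q)$ with the usual smooth structure, and the concatenation maps are diffeomorphisms onto its faces.
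\item There is a homeomorphism
$$
[0,\delta_1]\times\oM_0(p,q)\longrightarrow\oM_{[0,\delta_1]}(p,q),\qquad(\delta,w)\mapsto(\delta,\Psi_\delta(w)),
$$
with $\Psi_0=\mathrm{Id}$.
\item The space $\oM_0(p,q)$ has a structure of smooth manifold with corners for which every $\Psi_\delta$ is a diffeomorphism. A stratum with $k$ vanishing lengths and $l$ breaking points, endowed with its smooth structure as a fibered product, is a submanifold of codimension $k+l$.
\item The maps $\Psi_\delta$ commute with deck transformations and satisfy $\Psi_\delta(w\#w')=\Psi_\delta(w)\#\Psi_\delta(w')$.
\end{enumerate}
\end{theorem}

The topology of $\oM_0(p,q)$ and the smooth structures of its strata are given in advance. The smoothing across the walls $T_j=0$ involves choices and is produced by the proof.

\begin{corollary}\label{cor:ator}
Let $\omega$ be atoroidal. Assume that $W$ is closed, or that it is the completion of a compact manifold with contact type boundary, with $H$ linear and $J$ cylindrical at infinity as in~\cite[\S2]{BO}. If all cascades are regular, as in Proposition~\ref{prop:generic}, then for all small $\delta>0$ the Floer flow category of $(H_\delta,J)$ is isomorphic, as a smooth flow category, to the one with objects $\Crit(f)$ and morphism spaces $\oM_0(p,q)$.
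\end{corollary}

\begin{proof}
The set $\cQ$ of all pairs is finite, so the energy is bounded. Condition (C) follows from the maximum principle and from the absence of holomorphic spheres.
\end{proof}

In particular the Floer complex of $H_\delta$ is the complex which counts rigid cascades, with the signs transported by $\Psi_\delta$. If $H$ is autonomous with transversally nondegenerate orbits, the zero-dimensional part of the corollary gives the three assertions of~\cite[Theorem~3.7]{BO}, with all the fibered products~\eqref{eq:fiber} understood to be transverse. Indeed, the metric on a circle only affects the speed of the fragments, and $\Psi_\delta$ preserves homology classes by continuity.

\begin{remark}
Atoroidality plays no role in Theorem~\ref{thm:main}. If $W$ is as in the corollary but only contains no nonconstant $J_\theta$-holomorphic sphere, then (C) holds for every $\cQ$. Any $\cQ$ can then be saturated without affecting (R), since a factor of a regular cascade is regular and, by Proposition~\ref{prop:compact}, only finitely many breaking points occur for each pair.
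\end{remark}

\section{Moduli spaces in the adiabatic limit}\label{sec:proofs}

Proposition~\ref{prop:generic} is proved in~\S\ref{sec:transv}. In the remaining subsections we assume (C) and (R). We establish compactness in~\S\ref{sec:compact}, construct local product charts in~\S\ref{sec:gluing}, and assemble them into a proof of Theorem~\ref{thm:main} in~\S\ref{sec:global}.

\subsection{Transversality}\label{sec:transv}

\begin{proof}[\bf Proof of Proposition~\ref{prop:generic}]
We adapt the method of~\cite{FHS}. Write $\tilde u(s,\theta):=(\theta,u(s,\theta))$. We first claim that $\tilde u$ meets $O\setminus\Sigma$ if $u$ is a nonconstant Floer cylinder of $H$. Otherwise, by connectedness, it lies in $\Sigma$. Then $(\phi_H^\theta)^{-1}u(s,\theta)$ is periodic in $\theta$ and converges exponentially to a point at each end. It defines a sphere whose area is the energy of $u$, which contradicts atoroidality.

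Consider a separable Banach manifold of smooth perturbations of $J$ which are trivial along $\Sigma$ and outside $O$, defined by one of Floer's $C^\eps$-norms. We choose the norm so that tangent vectors $Y$ can take any admissible value at any point of $O\setminus\Sigma$, with arbitrarily small support. These perturbations do not change $X$. Let $u_1,\dots,u_m$ be the cylinders of an unbroken cascade. We show that
$$
(\zeta_1,\dots,\zeta_m,Y)\mapsto\big(D_{u_j}\zeta_j+Y(\tilde u_j)J\p_su_j\big)_{j=1,\dots,m}
$$
is onto even when the $\zeta_j$ are required to vanish at infinity. It follows that the universal space of tuples of cylinders is a manifold near $(u_1,\dots,u_m)$, on which the total asymptotic evaluation map is a submersion. The Sard-Smale theorem, applied to countably many universal strata, then proves the proposition.

The image is closed. Let $(\psi_1,\dots,\psi_m)$ annihilate it, with $\psi_j\not\equiv0$. By unique continuation and the claim, there is a closed disc $\Delta$ on which $\psi_j\ne0$ and $\tilde u_j$ is an embedding into $O\setminus\Sigma$. The preimage of $\tilde u_j(\Delta)$ under all the $\tilde u_i$ is compact, since the ends converge to $\Sigma$. After shrinking $\Delta$ it contains no zero of any $\p_su_i$. Its part other than $\Delta$ is then covered by finitely many closed discs, disjoint from $\Delta$, on which the $\tilde u_i$ are embeddings.

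Suppose that their images cover $\tilde u_j(\Delta)$. Then $u_j(s,\theta)=u_i(\sigma(s,\theta),\theta)$ on an open subset of $\Delta$, with $\sigma$ smooth. Equation~\eqref{eq:floer} gives $(\p_s\sigma-1)\p_su_i+(\p_\theta\sigma)J\p_su_i=0$, so $\sigma-s$ is constant and $u_j$ is a translate of $u_i$. The action is single valued and decreases along the cascade, hence $i=j$ and $\sigma=s$. This contradicts the disjointness of the discs.

Thus some open subset of $\Delta$ consists of points whose image has no other preimage. A section $Y$ supported near such an image point can be chosen to pair nontrivially with $(\psi_1,\dots,\psi_m)$, which is the desired contradiction.
\end{proof}

\subsection{Compactness}\label{sec:compact}

By (C) and elliptic regularity all derivatives of our cylinders are uniformly bounded. By the Arzel\`a-Ascoli theorem, $u(s)$ is therefore close to a critical manifold whenever $\delta$ and the energy on $[s-1,s+1]$ are small. Together with Proposition~\ref{prop:decay} this has two consequences for solutions obeying these bounds. For $\delta=0$, a half-cylinder of small energy converges and has small diameter. Moreover there is $\hbar>0$ such that, for small $\delta$, a cylinder of energy less than $\hbar$ stays near one critical manifold, and is constant if $\delta=0$.

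\begin{definition}
Let $w$ be a cascade. A {\bf fast cut} of $w$ is a hypersurface $\{\cA_\delta=a\}$, where $a$ lies strictly between the actions of the two ends of a cylinder of $w$. A {\bf slow cut} is a hypersurface $\{f\circ\pi=f(x)\}\cap U$. Here $x$ is an interior point of a nonconstant fragment, and $U\subset\Lambda$ is a small ball around $x$ whose closure meets $|w|$ only in the interior of that fragment.
\end{definition}

Finitely many cuts divide $w$ into {\bf pieces}. A piece is {\bf thin} if it meets a critical manifold, and {\bf thick} otherwise. A piece of any element of $\oM_\delta$ has a {\bf length} $L$, measured in the variable $s$ and taken to be $\infty$ if the piece contains an orbit. Its {\bf slow length} $T$ is $\delta L$ if $\delta>0$, and the total length of its gradient part if $\delta=0$.

\begin{proposition}\label{prop:compact}
Every sequence $w_n\in\oM_{\delta_n}(p,q)$ with $\delta_n\ge0$ and $\delta_n\to0$ has a subsequence converging to some $w\in\oM_0(p,q)$.

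Assume that $w_n\to w$ and fix finitely many cuts of $w$. For $n$ large, $w_n$ crosses each of them exactly once, transversally and in the same order as $w$. The crossing points converge. The pieces converge in the Hausdorff distance, together with $L$ and $T$, and those corresponding to thick pieces converge in $C^\infty$.
\end{proposition}

\begin{proof}
The energy is bounded, and hence so is the number of cylinders of energy at least $\hbar$. Between two of these, $w_n$ stays near one critical manifold and breaks at most once at each critical point. We may thus assume that all $w_n$ have the same pattern of cylinders and fragments, and treat these one after the other, starting from $p$. We pass to subsequences freely.

Let $u_n$ be one of the sequences of cylinders. Choose a maximal family of mutually diverging shifts $s_n^j$ such that $u_n(\cdot+s_n^j)$ converges in $C^\infty_{\rm loc}$ to a nonconstant cylinder. It is finite because each limit has energy at least $\hbar$. Let $R_n\to\infty$ so slowly that $\delta_nR_n\to0$, that the windows $[s_n^j-R_n,s_n^j+R_n]$ are disjoint, and that the convergence is uniform on them. Let $I_n$ be one of the complementary intervals. By maximality $u_n(I_n)$ approaches a critical manifold $S$ uniformly.

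We apply Proposition~\ref{prop:decay} on $I_n$. If $\delta_n=0$, the diameter of $u_n(I_n)$ tends to zero. If $\delta_n>0$, the path $x_n(\sigma):=\pi(u_n(\sigma/\delta_n))$, $\sigma\in\delta_nI_n$, satisfies
\begin{equation}\label{eq:almost}
\dot x_n=X(x_n)+O(\delta_n)+e_n,\qquad\|e_n\|_{L^1}\to0,
\end{equation}
and $e_n\to0$ uniformly at any fixed positive distance from the ends of $\delta_nI_n$. Sequences of fragments also satisfy~\eqref{eq:almost}, without the error terms.

By Gronwall's lemma, translates of $x_n$ subconverge locally uniformly to flow lines of $X$, and in $C^1$ away from the ends. Outside any fixed neighbourhood of $\Crit(f)$ we have $\frac d{d\sigma}f(x_n)\ge\kappa-C|e_n|$ for some $\kappa>0$ and $n$ large. Hence $f\circ x_n$ eventually cannot run downwards through a given compact interval of regular values. Nonconstant limits coming from mutually diverging translations therefore have $f$-ranges with disjoint interiors. If there are several, each has an end at a critical point, so there are finitely many. Away from a maximal family of them, $x_n$ is uniformly close to $\Crit(f)$, and so to a single critical point on each remaining interval. Thus $x_n$ converges to a possibly broken flow line, whose length is the limit of the lengths.

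We concatenate all these limits, merge adjacent segments of flow lines, and discard constant lines defined on all of $\R$. This gives a cascade $w$ with $|w_n|\to|w|$ and $T_S(w_n)\to T_S(w)$.

The assertions about fast cuts follow from convergence in the windows and monotonicity of the action. For a slow cut, the part of $w_n$ lying in $U$ is contained in an interval on which $x_n$ converges in $C^1$ to a nonconstant flow line, so that $f\circ x_n$ has positive derivative there. Convergence of the pieces is then contained in the above description. Finally, if $w_n\to w$, every subsequence has a further subsequence to which this description applies, and its limit must be $w$.
\end{proof}

\subsection{Gluing}\label{sec:gluing}

The following notion captures the regularity of our constructions at $\delta=0$.

\begin{definition}\label{def:controlled}
Let $\mathbb B$ be a Banach space and let $\Omega\subset[0,\infty)\times\R^k\times\mathbb B$ be open, with coordinates $(\delta,t,b)$. A map $g$ from $\Omega$ to a Banach space is {\bf controlled} if:
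\begin{itemize}
\item[(a)] it is smooth on $\{\delta>0\}$, and on each of the $3^k$ parts of $\{\delta=0\}$ on which the signs of the $t_i$ are prescribed;
\item[(b)] each iterated derivative with respect to $\delta\p_\delta$, $t_i\p_{t_i}$ and $\p_b$ is locally bounded on $\Omega$ (these vector fields are tangent to the sets in (a));
\item[(c)] near each point of $\{\delta=0\}$ it is uniformly continuous, and $|g(\delta,t,b)-g(0,t,b)|\le C\delta^\nu$ for some $\nu>0$.
\end{itemize}
We shall also use variables $\rho_i\ge0$. They count as components of $b$, and we ask for local controlled extensions to $\rho_i<0$.
\end{definition}

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item Smooth functions of controlled maps are controlled, and so is $g(\delta,t,g'(\delta,t,b'))$ for controlled $g,g'$. The derivatives in {\rm(b)} are controlled.
\item Let $g(\delta,t,b,b')$ be controlled, and let $\p_{b'}g$ be invertible at a zero with $\delta=0$. Near this point the zero set is the graph of a controlled map $b'(\delta,t,b)$.
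\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow from the chain rule, since $g$ is locally Lipschitz in $b$. Let $D$ be one of the vector fields in (b), of unit length in the case of $\p_b$, and let $\phi_h$ be its flow. By (b) we have $Dg=(g\circ\phi_h-g)/h+O(h)$ locally uniformly. This gives the uniform continuity of $Dg$ and, with $h=\delta^{\nu/2}$, the estimate in (c) with exponent $\nu/2$.

In particular $\p_{b'}g$ is norm continuous, so the contraction principle applies uniformly in $(\delta,t,b)$ and yields the graph in (ii). The solutions at two parameter values differ by at most a constant times the difference of the corresponding maps $g$, which gives (c). Properties (a) and (b) follow from the usual implicit function theorem and implicit differentiation.
\end{proof}

We cover the critical manifolds by the small balls of neck charts as in the Appendix, finitely many modulo deck transformations. We take them inside the sets $\{\chi_S=1\}$, with exactly one chart centered at each critical point of $f$. There is $\eps'>0$ such that any set of diameter less than $\eps'$ which meets a critical manifold lies in one of these balls. We fix $0<\eta<\hbar/3$ such that, for $\delta=0$, half-cylinders of energy at most $\eta$ have diameter less than $\eps'/3$.

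\begin{definition}
A {\bf subdivision} of a cascade $w$ is a finite set of cuts with two properties.
\begin{itemize}
\item If a cylinder has an end on $S$, it is cut at the level where $|\cA_0-\cA_0(S)|=\eta$, and at no level closer to $\cA_0(S)$.
\item Each thin piece is a small neck in the sense of Definition~\ref{def:neck}, except for the first and the last, which are halves of small necks with $T=\infty$. At a slow cut, the adjacent half-cylinder of the neck is constant.
\end{itemize}
\end{definition}

Subdivisions exist. After making the required fast cuts, we cut each nonconstant broken gradient line into arcs of diameter less than $\eps'/3$ which either contain one critical point or have small slow length. The union of two subdivisions is a subdivision, if we identify slow cuts through the same point.

Fix a subdivision of $w$. By Proposition~\ref{prop:compact} it also cuts every element of $\oM_{[0,\delta_0]}(p,q)$ close to $w$. The pieces corresponding to thin pieces are again small necks. Indeed, for $\delta>0$ a neck chart contains at most one orbit, and a cascade cannot return to a critical manifold which it has left. In particular we obtain a subdivision of every nearby cascade. We define the following functions near $w$:
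\begin{itemize}
\item $t=(t_1,\dots,t_k)$, the values of $T-1/L$ on the thin pieces for which $T=0$ at $w$;
\item $\rho=(\rho_1,\dots,\rho_l)$, the values of $1/T$ on the thin pieces in which $w$ breaks;
\item $v$, the list of the crossing points, of the lengths of the thick pieces, and of the values of $1/T$ on the thin pieces for which $0<T<\infty$ at $w$.
\end{itemize}
Near $w$, the stratum of $w$ is the set $\{\delta=0,\,t=0,\,\rho=0\}$.

\begin{definition}
A {\bf product chart} at $w$ is a homeomorphism $(\delta,t,\rho,y)$ from an open neighbourhood of $w$ onto an open subset of $[0,\infty)\times\R^k\times[0,\infty)^l\times\R^d$, such that $y$ is a smooth function of $(\delta,v)$ and $v$ is a controlled function of $(\delta,t,\rho,y)$.
\end{definition}

\begin{proposition}\label{prop:gluing}
Let $w$ be a regular cascade with a subdivision. The restriction of $v$ to the stratum of $w$ is an immersion at $w$. Let $y$ be any smooth function of $(\delta,v)$ which restricts to a system of local coordinates on the stratum. Then $(\delta,t,\rho,y)$ is a product chart on a neighbourhood of $w$. The unbroken trajectories with $\delta>0$ in this neighbourhood are regular, and on them the chart is compatible with the usual smooth structure.
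\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} We rescale each thick piece $u$ to the interval $[0,1]$. To it we attach a variable length $L$ and a variable map $u'=\exp_u\zeta$, with
$$
\zeta\in\sH^1([0,1],\sH^1)\cap L^2([0,1],\sH^2).
$$
The restriction to the two boundary circles maps this space onto $\sH^{3/2}\times\sH^{3/2}$. To each thin piece we attach a variable boundary value $b$ as in Proposition~\ref{prop:neck}, of which only the relevant half is used for the first and last pieces. If $0<T<\infty$ at $w$, we also attach the variable $1/T$. Let $a$ be the list of all these variables. Together with $(\delta,t,\rho)$ it determines a neck for each thin piece. We define $\Phi(\delta,t,\rho,a)$ by three groups of components:
\begin{itemize}
\item[(1)] $\p_su'-LV_\delta(u')\in L^2([0,1],\sH^1)$ for each thick piece, read in a trivialization;
\item[(2)] for each cut, the difference of the two adjacent ends, read in a chart of $\Lambda$;
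\item[(3)] for each cut, its defining equation evaluated at the end of the preceding piece.
\end{itemize}
The components (1) are smooth, because they are affine in the first derivatives of $\zeta$ and $\sH^1(S^1)$ is an algebra. Hence $\Phi$ is controlled, by Proposition~\ref{prop:neck}(iv).

\emph{Step 2: the zero set.} The pieces given by a zero of $\Phi$ fit together into an element of $\oM_\delta(p,q)$, by elliptic regularity. Note that for $\delta=0$ the two half-cylinders which meet at a slow cut form a cylinder with both ends on the same critical manifold. It is constant, so the adjacent gradient segments join up. We obtain a map $G:\Phi^{-1}(0)\to\oM_{[0,\delta_0]}(p,q)$, which is continuous by Proposition~\ref{prop:neck}(iii).

Conversely, by Propositions~\ref{prop:compact} and~\ref{prop:neck}(i), cutting defines a map $P$ from a neighbourhood of $w$ to $\Phi^{-1}(0)$. It is continuous at $w$ and satisfies $GP=\mathrm{Id}$. Each cut is crossed only once, so $PG=\mathrm{Id}$ near $P(w)$. Thus $G$ is injective near $P(w)$, and it takes neighbourhoods of $P(w)$ to neighbourhoods of $w$.

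\emph{Step 3: the linearization at $P(w)$.} We insert a constant cylinder at each slow cut $x\in S$, and regard it as cut at $s=0$. Its operator $\p_s+A_x$ is onto, with kernel $T_xS$. By Proposition~\ref{prop:neck}(ii), a variation of $a$ amounts to the following:
\begin{itemize}
\item a section along each thick piece, and a variation of its length;
\item a solution of the linearized equation on each half-cylinder, converging exponentially to a tangent vector of the critical manifold;
\item an infinitesimal deformation of each gradient segment, which matches these asymptotic values, and in which the lengths $0$ and $\infty$ are kept fixed.
\end{itemize}

We claim that $\p_a\Phi$ is onto. Let values for (1), (2), (3) be given. Ignoring at first the matching at infinity, we realize (1) and (2) one cylinder at a time. For this we produce the prescribed jumps by sections supported near the cuts, and then solve $D_u\zeta=h$ with $h$ compactly supported, using that $u$ is regular. Next we restore the matching by adding elements of the kernels of the $D_u$ and deformations of the gradient segments. This is possible because the fibered products which define the stratum are transverse. Cutting a fragment at interior points only adds the positions of these points as free variables, and does not affect transversality. Finally we slide the crossing points along $w$. Sliding one of them leaves (1) and (2) unchanged and alters only its own component in (3), at a nonzero rate. This proves the claim.

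In the same way, the variations killed by (1) and (2) are, after sliding the fast cuts so as to keep the thick lengths fixed, the matching collections of elements of the $\ker D_u$ and of deformations of the segments. They form the tangent space to the manifold of cascades in the stratum with one freely moving marked point for each cut. The equations (3) fix the marked points. Hence $\ker\p_a\Phi$ is the tangent space of the stratum.

If an element of this kernel is killed by $dv$, then it changes neither the lengths nor the boundary values $b$, which are functions of the crossing points. On each thick piece it is a solution of the linearized equation which vanishes on the boundary, so it is zero by unique continuation. Thus $v$ is an immersion on the stratum.

\emph{Step 4: the chart.} By Step~3, the system $\Phi=0$, $y(\delta,v)=y$ has an invertible derivative with respect to $a$. By Lemma~\ref{lem:calculus} it determines $a$, and hence $v$, as a controlled function of $(\delta,t,\rho,y)$. In particular $\Phi^{-1}(0)$ is locally compact near $P(w)$. By Step~2, $G$ is then a homeomorphism from a neighbourhood of $P(w)$ onto a neighbourhood of $w$, and we have a product chart.

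\emph{Step 5: regularity.} The operator $\p_a\Phi$ is onto near $P(w)$, since it is norm continuous. Let $u$ be an unbroken trajectory near $w$ with $\delta>0$, and let $h$ be a smooth compactly supported section along $u$. We solve $D_u\zeta=h$ on the necks by Proposition~\ref{prop:neck}(ii). We then use the surjectivity of $\p_a\Phi$ to solve on the thick pieces and to remove the jumps. The result is a bounded continuous section $\zeta$ with $D_u\zeta=h+\phi\,\p_su$, where $\phi(s)$ is a compactly supported step function accounting for the variations of the lengths. Then $\zeta-(\int_0^s\phi)\,\p_su$ is a bounded solution with right hand side $h$. It decays exponentially because $p_\delta$ and $q_\delta$ are nondegenerate. Hence $D_u$ is onto.

The cuts being transverse, the coordinates are smooth functions on the usual manifold $\bigcup_{\delta>0}\cM_\delta(p,q)$. By unique continuation, $\delta$ and the first crossing point define an immersion of this manifold, and this immersion factors smoothly through the chart. So the chart is itself an immersion, and therefore a diffeomorphism.
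\end{proof}

\begin{lemma}\label{lem:transition}
Let the cascade $w$ lie in the domains of two product charts. In each of them, count among the $y$-coordinates those $t_i$ and $\rho_i$ which do not vanish at $w$. Near $w$ the transition map has the form
$$
(\delta,t,\rho,y)\mapsto(\delta,t,\rho',y'),
$$
where $(\rho',y')$ is controlled and $\rho_i'$ vanishes exactly where $\rho_i$ does.
\end{lemma}

\begin{proof}
After this relabelling both charts are product charts at $w$. Indeed, if $t_i(w)<0$ then the piece is thick for $w$ and $t_i=\delta L-1/L$, while if $t_i(w)>0$ then $t_i=T-\delta/T$. In either case $t_i$ and the new component of $v$ are smooth functions of each other and of $\delta$. Moreover $y$ restricts to local coordinates on the stratum of $w$. It is an immersion there because the immersion $v$ factors through it, and the dimensions agree by invariance of domain.

It is therefore enough to compare one product chart at $w$ with the chart given by Proposition~\ref{prop:gluing} for a finer subdivision, namely the union of the two. The thin pieces with $T=0$ are bounded by the levels $\cA_0(S)\pm\eta$ and are never cut further, so the functions $t_i$ are the same. The coarse data are obtained from the fine ones by forgetting crossing points and adding lengths. In particular $\rho_i'=\rho_i/(1+\rho_iT)$, where $T$ is a sum of finite slow lengths. Hence the coarse coordinates are controlled functions of the fine ones. At $w$ the Jacobian $\p(\rho',y')/\p(\rho,y)$ is block triangular with invertible diagonal blocks. The inverse map is thus controlled by Lemma~\ref{lem:calculus}(ii).
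\end{proof}

\subsection{Coherent trivializations}\label{sec:global}

By Proposition~\ref{prop:compact} the space $\oM_0(p,q)$ is compact. We cover it by finitely many relatively compact open subsets of product charts. By the same proposition these cover $\oM_{[0,\delta_1]}(p,q)$ for $\delta_1$ small, so that this space is compact as well. After decreasing $\delta_1$, all overlaps lie in the neighbourhoods provided by Lemma~\ref{lem:transition}. The transition maps are then smooth for $\delta>0$, and $\oM_{(0,\delta_1]}(p,q)$ is a smooth manifold with corners. We shall decrease $\delta_1$ finitely many more times without notice.

Let $w=w_0\#\cdots\#w_l$. Subdivisions of the factors define a subdivision of $w$, and the stratum of $w$ is the product of their strata. We can therefore take $y=(y^0,\dots,y^l)$, where $y^i$ depends only on the data of the $i$-th factor. We call such a chart {\bf split}. Its restriction to a face $\{\rho_i=0\}$ is the fibered product over $\delta$ of product charts at $w_0\#\cdots\#w_{i-1}$ and at $w_i\#\cdots\#w_l$. Hence concatenation is a diffeomorphism onto a face.

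A vector field on $\oM_{(0,\delta_1]}(p,q)$ is {\bf admissible} if in product charts it reads
\begin{equation}\label{eq:admissible}
Y=\delta\p_\delta+\sum\alpha_i\,t_i\p_{t_i}+\sum\beta_i\,\p_{\rho_i}+\sum\beta'_j\,\p_{y_j},
\end{equation}
where the coefficients are controlled and vanish at $\delta=0$, and $\beta_i=0$ on $\{\rho_i=0\}$. If $g$ is controlled, then $Yg$ is controlled and vanishes at $\delta=0$, by Lemma~\ref{lem:calculus}(i). By Lemma~\ref{lem:transition} the condition is therefore independent of the chart.

\begin{lemma}\label{lem:fields}
There are admissible vector fields $Y^{pq}$, $(p,q)\in\cQ$, invariant under deck transformations, such that $Y^{pq}=(Y^{pr},Y^{rq})$ on the face of trajectories broken at $r$.
\end{lemma}

\begin{proof}
We use induction on the maximal number of breaking points of a cascade from $p$ to $q$, and we make the choices for one pair in each orbit of the deck group. Since $\cQ$ is saturated, the field is already prescribed on each face. The prescriptions agree on the intersections of faces by the induction hypothesis.

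In a split chart they have the form~\eqref{eq:admissible} on each face. For $\emptyset\ne I\subset\{1,\dots,l\}$ let $\mathrm{pr}_I$ be the projection which sets $\rho_i=0$ for $i\in I$. We extend each coefficient $g$ from the union of the faces by
$$
\sum_{I\ne\emptyset}(-1)^{|I|+1}\,g\circ\mathrm{pr}_I .
$$
This gives an admissible field in the chart with the prescribed boundary values; for $l=0$ it is $\delta\p_\delta$. We patch these fields by a partition of unity made from smooth bump functions in the charts. These functions are controlled in every chart, so the result is admissible and has the prescribed boundary values.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Assertion (i) follows from Proposition~\ref{prop:gluing} and the above discussion.

We parametrize the integral curves of $Y^{pq}$ by $\delta$. They exist on all of $(0,\delta_1]$, because the total space is compact and the field is tangent to the faces. In a product chart we write $t_i=t_i^0e^{\tau_i}$ with $t_i^0$ constant. The equation becomes
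\begin{equation}\label{eq:ode}
\frac d{d\delta}(\tau,\rho,y)=\delta^{-1}(\alpha,\beta,\beta')(\delta,t^0e^\tau,\rho,y).
\end{equation}
The coefficients and their derivatives with respect to $(\tau,\rho,y)$ are controlled and vanish at $\delta=0$. Hence the right hand side, and each of its derivatives in these variables, is bounded by an integrable function $C\delta^{\nu-1}$. Picard iteration thus solves~\eqref{eq:ode} uniquely from the initial time $\delta=0$ as well. The solutions depend continuously on all the initial data. For fixed $t^0$, the flow maps are local diffeomorphisms in $(\tau,\rho,y)$.

Every integral curve has an accumulation point as $\delta\to0$. By the integrable bound it remains in a chart around that point and converges, so it is the solution issued from that point. We define $\Psi_\delta(w)$ to be the value at $\delta$ of the solution issued from $w$. The map in (ii) is then a continuous bijection between compact metrizable spaces, hence a homeomorphism.

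For $\delta,\delta'>0$ the map $\Psi_{\delta'}\Psi_\delta^{-1}$ is a diffeomorphism, being the flow of a smooth vector field. So all the $\Psi_\delta$ pull back the same smooth structure to $\oM_0(p,q)$. In a product chart at $w$, the stratum of $w$ is $\{\delta=0,\,t=0,\,\rho=0\}$, with smooth coordinates $y$. For small $\delta$ the flow of~\eqref{eq:ode} maps it diffeomorphically onto an open part of the submanifold $\{t=0,\,\rho=0\}$ of $\oM_\delta(p,q)$. This proves (iii). Assertion (iv) follows from Lemma~\ref{lem:fields} and the uniqueness of solutions.
\end{proof}

\appendix
\section{Appendix: Estimates on necks}

Let $S$ be a critical manifold. For $x\in S$ the operator $A_x:=-dV_0(x)$ on $x^*TW$ is self-adjoint and elliptic of order one, with kernel $T_xS$. We fix $\lambda>0$ such that all nonzero eigenvalues of all the $A_x$ have absolute value at least $2\lambda$. Let $N_x^r$ be the space of $\sH^r$-sections which are $L^2$-orthogonal to $T_xS$. Along $x$ we can write $JX_K=X(x)+A_x\psi(x)$, with $\psi(x)$ smooth and orthogonal to $T_xS$. We parametrize the loops near $S$ by
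$$
(x,\xi)\mapsto\exp_x(\xi+\delta\psi(x)),\qquad x\in S,\ \xi\in N_x^r,
$$
where $r\ge1$ and $\exp$ is taken pointwise. The projection $\pi$ onto $x$ does not depend on $\delta$.

Fix $x_*\in S$. We take normal coordinates on $S$ with values in $E:=T_{x_*}S$. We identify $N_x^r$ with $N^r:=N^r_{x_*}$ by parallel transport followed by orthogonal projection. This is a {\bf neck chart}; it is {\bf critical} if $x_*\in\Crit(f)$. We take it so small that it contains no critical point of $f$ other than possibly $x_*$. We put $A:=A_{x_*}$ and
$$
z=(x,\xi)\in Z^r:=E\times N^r,\qquad|z|_r^2:=|x|^2+\big\||A|^r\xi\big\|_{L^2}^2,\qquad|z|:=|z|_{3/2}.
$$
The field $V_\delta$ is affine in $\p_\theta\xi$, with coefficients which depend smoothly on $(z,\delta)\in Z^1\times\R$ because $\sH^1(S^1)$ is an algebra. It vanishes for $(\xi,\delta)=0$. By Taylor's formula the Floer equation therefore takes the form
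\begin{equation}\label{eq:normal}
\dot z=F(z,\delta)(\xi,\delta),\qquad F((x,0),0)(\xi,\delta)=(\delta X(x),-A_x\xi).
\end{equation}
Here $F$ maps a neighbourhood of $0\in Z^1\times\R$ to the bounded linear operators $N^2\times\R\to Z^1$, and has bounded derivatives of every order. The second formula is the linearization of $V_\delta$ at $(x,0)$, in which the term $\delta A_x\psi(x)$ has cancelled.

For a constant solution, the $N$-component of~\eqref{eq:normal} determines $\xi=O(\delta^2)$ as a smooth function of $(x,\delta)$, and the $E$-component becomes $\delta(X(x)+O(\delta))=0$. This gives the description of the orbits $p_\delta$ used in Section~\ref{sec:floer}.

In a critical chart we put $B:=DX(0)$ and split $E=E^s\oplus E^u$ into the negative and positive eigenspaces of $B$. Otherwise we put $B:=0$, $E^s:=E$ and $E^u:=0$. Let $\Pi^s$ be the orthogonal projection onto the sum of $E^s$ and the positive eigenspaces of $A$, and let $\Pi^u:=1-\Pi^s$.

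A {\bf weight} on an interval of length at least $1$ is a positive function $\mu$ with $\mu(s')\le e^{\lambda|s-s'|}\mu(s)$. We put
$$
\|h\|_{\mu,r}:=\sup_{I}\|h/\mu\|_{L^2(I,Z^r)},
$$
the supremum being taken over subintervals $I$ of length $1$. Constants denoted by $C$ never depend on $\delta$, on the interval, or on the weight.

\begin{lemma}\label{lem:linear}
The equation $\dot\xi+A\xi=h$ on $[0,L]$ has a unique solution with prescribed $\Pi^s\xi(0)$ and $\Pi^u\xi(L)$, and
$$
\sup\frac{|\xi|}\mu+\|\xi\|_{\mu,2}+\|\dot\xi\|_{\mu,1}\le C\Big(\|h\|_{\mu,1}+\frac{|\Pi^s\xi(0)|}{\mu(0)}+\frac{|\Pi^u\xi(L)|}{\mu(L)}\Big).
$$
The same holds on a half-line, for solutions of finite norm and with no condition at infinity.
\end{lemma}

\begin{proof}
The component along an eigenvector with eigenvalue $a\ge2\lambda$ is
$$
\xi_a(s)=e^{-as}\xi_a(0)+\int_0^se^{-a(s-s')}h_a(s')\,ds'.
$$
Multiply by $a$ and take the $L^2$-norm on a unit interval $I$. The first term contributes at most $\sqrt a\,e^{-2\lambda\dist(0,I)}|\xi_a(0)|$. If $h$ is supported in a unit interval $I'$, the second contributes at most $e^{-2\lambda\dist(I,I')}\|h_a\|_{L^2}$, by Young's inequality. Negative eigenvalues are treated from the other end. We multiply once more by $|a|$ and sum the squares over the eigenvectors. We then sum over the intervals $I'$, which is possible since $\mu$ varies at rate at most $\lambda$. This bounds $\|\xi\|_{\mu,2}$. The other two terms are bounded by the equation and the trace inequality.
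\end{proof}

By~\eqref{eq:normal}, a solution of the Floer equation satisfies
\begin{align}
|\dot\xi+A\xi|_1&\le C(|z|+\delta)|\xi|_2+C\delta^2,\label{eq:xi}\\
|\dot x-\delta X(x)|&\le C(|\xi|_1+\delta)(|\xi|_2+\delta).\label{eq:x}
\end{align}
If $\sup|z|+\delta$ is small, we can apply Lemma~\ref{lem:linear} and absorb the first term of~\eqref{eq:xi}. For any weight on $[0,L]$ we get
\begin{equation}\label{eq:apriori}
\sup\frac{|\xi|}\mu+\|\xi\|_{\mu,2}+\|\dot\xi\|_{\mu,1}\le C\Big(\sup\frac{\delta^2}\mu+\frac{|\xi(0)|}{\mu(0)}+\frac{|\xi(L)|}{\mu(L)}\Big).
\end{equation}

\begin{proposition}\label{prop:decay}
Consider solutions $u$ of~\eqref{eq:floer} with a given $C^3$-bound. There are $\eps_0,\kappa,C>0$ such that, if $\delta\le\eps_0$ and $u$ stays within distance $\eps_0$ of $S$ on an interval $I$, then
$$
|\xi(s)|+|\dot x(s)-\delta X(x(s))|\le C\Big(\delta^2+e^{-\kappa\dist(s,\p I)}\sup_I|\xi|\Big),\qquad s\in I.
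$$
Here $u(I)$ need not lie in a single neck chart.
\end{proposition}

\begin{proof}
We use finitely many neck charts, whose norms are equivalent on the overlaps. Since $|\xi|_3$ is bounded, we have $|\xi|_2^2\le C|\xi|_1$, and~\eqref{eq:x} gives $|\dot x-\delta X(x)|\le C(|\xi|+\delta^2)$. It remains to estimate $|\xi|$.

Let $D$ be large and $[s-D,s+D]\subset I$. If $\eps_0$ is small in terms of $D$, the last inequality keeps $u$ in the small part of one chart on this interval. We apply~\eqref{eq:apriori} with the weight
$$
\mu(s')=\delta^2+Me^{-\lambda D}\cosh\lambda(s'-s),\qquad M>\max|\xi(s\pm D)| .
$$
For $D$ large this gives $|\xi(s)|\le C\delta^2+\frac12\max|\xi(s\pm D)|$. The claim follows by iteration, with $\kappa=(\log2)/D$.
\end{proof}

We now work in one neck chart, with a small constant $\eps>0$. We use parameters
$$
0\le\delta<\eps,\qquad1<L\le\infty,\qquad0\le T\le\infty,
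$$
related by $T=\delta L$ unless $(\delta,L)=(0,\infty)$. If the chart is not critical we also require $T<\eps$. The parameters are determined by $(\delta,t)$ with $t:=T-1/L$. If $T>0$ they are also determined by $(\delta,\rho)$ with $\rho:=1/T$.

\begin{definition}\label{def:neck}
A {\bf neck} with these parameters is:
\begin{itemize}
\item for $L<\infty$, a solution of~\eqref{eq:normal} on $[0,L]$;
\item for $L=\infty$ and $\delta>0$, a pair of solutions $z^-$ on $[0,\infty)$ and $z^+$ on $(-\infty,0]$ which converge to the orbit $(x_*)_\delta$;
\item for $L=\infty$ and $\delta=0$, a pair of solutions $z^\pm$ on these half-lines which converge to points of $S$, together with a flow line $c$ of $X$ of length $T$ from $z^-(\infty)$ to $z^+(-\infty)$, broken at $x_*$ if $T=\infty$.
\end{itemize}
Its initial and final loops are denoted by $e_-,e_+\in Z^{3/2}$, and its {\bf boundary value} is $b:=\Pi^se_-+\Pi^ue_+$. It is {\bf small} if the closure of its image lies in the {\bf small ball} $\{|z|<\eps/2\}$.
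\end{definition}

\begin{proposition}\label{prop:neck}
If $\eps$ is small enough, there is a family of necks, one for each value of the parameters and each boundary value $|b|<\eps$, with the following properties.
\begin{enumerate}
\item Every small neck belongs to the family. For $T=\infty$ the two halves depend on $b$ only through $\Pi^sb$ and $\Pi^ub$ respectively.
\item The family is smooth in $b$. The linearized equations, with any compactly supported right hand side and any boundary value, have a unique solution of finite norm~\eqref{eq:norm}. The homogeneous solutions are the derivatives of the family with respect to $b$.
\item The closure of the image depends continuously on $(\delta,L,T,b)$ in the Hausdorff distance.
\item The ends $e_\pm$ are controlled functions of $(\delta,t,b)$ near $\delta=t=0$. They are controlled functions of $(\delta,\rho,b)$ where $T>0$, including at $\rho=0$.
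\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the linear problem.} For $L<\infty$ we put
$$
\mu(s):=\delta+1/L+e^{-\lambda s}+e^{-\lambda(L-s)}
$$
and
\begin{equation}\label{eq:norm}
\|z\|:=\sup|x|+\|\dot z\|_{\mu,1}+\|\xi\|_{\mu,2}.
\end{equation}
Since $\mu\le4$ we have $\sup|z|\le C\|z\|$. Consider
$$
\mathcal Dz:=\big(\dot z-(\delta Bx,-A\xi),\ \Pi^sz(0)+\Pi^uz(L)\big),
$$
with the norm $\|h\|_{\mu,1}+|b|$ on the target. We claim that $\mathcal D$ has a uniformly bounded inverse. For $\xi$ this is Lemma~\ref{lem:linear}. We integrate the $E^s$-component of $x$ forwards and its $E^u$-component backwards. In a noncritical chart we use $\int\mu\le T+1+2/\lambda$. In a critical chart we use $\int e^{-\kappa\delta|s-s'|}\mu(s')\,ds'\le C$, where $\kappa>0$ is the spectral gap of $B$. This bounds $\sup|x|$. The bound on $\dot x$ follows from the equation, because $\delta\le\mu$.

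For $L=\infty$ we use the weight $\delta+e^{-\lambda|s|}$ and the norm~\eqref{eq:norm} on both half-lines. If moreover $\delta=0$, we add a path $c$ in $E$ of length $T$ as an unknown, subject to the linear conditions that it starts at $x^-(\infty)$ and ends at $x^+(-\infty)$. It is a point if $T=0$ and a pair of half-lines if $T=\infty$. Its norm is $\sup|c|+\sup|\dot c|/(1+1/T)$. We add to $\mathcal D$ the component $\dot c-Bc$, measured by $\sup|\cdot|/(1+1/T)$. The same integrations show that $\mathcal D$ has a uniformly bounded inverse. For $T=\infty$ the problem splits into two halves, and in each half the components without a boundary condition are integrated from infinity.

\emph{Step 2: the nonlinear problem.} The equations read $\mathcal Dz=(\mathcal N(z),b)$, where
$$
\mathcal N(z):=F(z,\delta)(\xi,\delta)-(\delta Bx,-A\xi),
$$
supplemented by $X(c)-Bc$ when $c$ is present. Let $\eps_1$ be small and $\|z\|\le\eps_1$. By~\eqref{eq:normal} we have pointwise in $s$
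$$
|d\mathcal N(z)\hat z|_1\le C|\hat z|\,|\xi|_2+C(\eps_1+\delta)\big(|\hat\xi|_2+\delta|\hat x|\big)+\delta\,|(DX(0)-B)\hat x| .
$$
The last term vanishes in a critical chart. Otherwise its norm is at most $CT\|\hat z\|\le C\eps\|\hat z\|$, because $\mu\ge1/L$. For the same reason $\mathcal N(0)=(\delta X(0),0)+O(\delta^2)$ has norm at most $C\eps$. The component $X(c)-Bc$ is estimated in the same way, and we get
$$
\|d\mathcal N(z)\|\le C(\eps_1+\eps),\qquad\|\mathcal N(0)\|\le C\eps .
$$
We fix $\eps_1$ small, and then $\eps\ll\eps_1$. The contraction principle gives a unique solution $z$ with $\|z\|\le\eps_1$, and $\|z\|\le C\eps$. It also gives (ii), and for any $\tilde z$ with $\|\tilde z\|\le\eps_1$ the estimate
\begin{equation}\label{eq:stable}
\|\tilde z-z\|\le C\,\|\mathcal D\tilde z-(\mathcal N(\tilde z),b)\| .
\end{equation}

A small neck has $|b|<\eps$, and its norm is at most $C\eps$. For $\xi$ this is~\eqref{eq:apriori}; on a half-line one applies it on $[0,L']$ and lets $L'\to\infty$. For $x$ it follows from~\eqref{eq:x} and $\delta|X(x)|\le C\eps\mu$, and likewise for $c$. This proves (i).

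\emph{Step 3: hyperbolicity.} Let the chart be critical and $\delta>0$, and let $z,z'$ be two solutions on $[0,L]$ of norm at most $\eps_1$. Their difference solves a linear equation whose coefficient is an average of $d\mathcal N$ and acts pointwise in $s$. Multiplying the difference by $e^{-\kappa\delta|\cdot-s|}$ adds to this equation a term of operator norm at most $C\kappa$, because $\delta\le\mu$. For a small fixed $\kappa>0$ this term can be absorbed, and evaluation at $s$ gives
\begin{equation}\label{eq:hyp}
|z(s)-z'(s)|\le C\big(e^{-\kappa\delta s}|\Pi^s(z-z')(0)|+e^{-\kappa\delta(L-s)}|\Pi^u(z-z')(L)|\big).
\end{equation}
Taking $z'=(x_*)_\delta$ and letting $L\to\infty$ shows that the half-infinite solutions of Step~2 converge to $(x_*)_\delta$ at the rate $e^{-\kappa\delta|s|}$. So they are necks in the sense of Definition~\ref{def:neck}. For $\delta=0$ and $T=\infty$, the halves of $c$ converge to $x_*$ because it is the only critical point in the chart.

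\emph{Step 4: derivatives.} Fix the parameters and the norms. After rescaling $s$, the equation with parameters $(e^a\delta,e^{a'}L)$ becomes
$$
\dot z=e^{a'}F(z,e^a\delta)(\xi,e^a\delta)\quad\text{on }[0,L].
$$
The right hand side is a smooth function of $(z,a,a')$, and each of its derivatives is bounded independently of the parameters. Indeed, $F$ has bounded derivatives, $\sup|z|\le C\|z\|$, and $\delta\le\mu$. Rescaling does not change the ends. The implicit function theorem therefore shows that $e_\pm$ are smooth and that
\begin{equation}\label{eq:conormal}
|(\delta\p_\delta)^i(L\p_L)^j\p_b^n\,e_\pm|\le C_{ijn}.
\end{equation}
For $L=\infty$ and $\delta>0$ this holds with $j=0$. For $L=\infty$ and $\delta=0$ we rescale $c$, and it holds with $T\p_T$ in place of $L\p_L$.

Let the {\bf distance} between two necks be the Hausdorff distance of their images plus the distances between corresponding ends. The same argument shows that the family is uniformly Lipschitz for this distance in $\log\delta$, $\log L$ and $b$.

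\emph{Step 5: limits.} Fix $b$. Let $z_{\delta,L}$ be the neck with $(\delta,L)\ne(0,\infty)$, and let $z^T$ be the neck with parameters $(0,\infty,T)$. We claim that, uniformly in $b$,
\begin{align}
\dist(z_{\delta,L},z_{\delta',L})&\le C|\delta-\delta'|L,\label{eq:a}\\
\dist(z_{\delta,L},z^{\delta L})&\le C(\sqrt\delta+e^{-\lambda L/2}),\label{eq:b}\\
\dist(z_{\delta,L},z_{\delta,\infty})&\le Ce^{-\kappa\delta L/2},\label{eq:c}
\end{align}
the last one for a critical chart and $\delta>0$.

For~\eqref{eq:a}, let $\delta'\le\delta$ and apply~\eqref{eq:stable} to $\tilde z=z_{\delta',L}$. The error is pointwise at most $C|\delta-\delta'|(1+|\tilde\xi|_2)$, and $\mu\ge1/L$.

For~\eqref{eq:c}, apply~\eqref{eq:hyp} to $z_{\delta,L}$ and to each half of $z_{\delta,\infty}$, restricted to an interval of length $L$. This compares them on the two halves of $[0,L]$. The remaining parts of $z_{\delta,\infty}$ lie within $Ce^{-\kappa\delta L/2}$ of $(x_*)_\delta$.

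For~\eqref{eq:b}, write $z^{\delta L}=(z^-,c,z^+)$ and put
$$
\tilde z(s):=(c(\delta s),0)+\big(z^-(s)-z^-(\infty)\big)+\big(z^+(s-L)-z^+(-\infty)\big).
$$
Then $\|\tilde z\|\le C\eps$, and the boundary value of $\tilde z$ is $b+O(e^{-\lambda L})$. Put $\mu_-:=e^{-\lambda s}$ and $\mu_+:=e^{-\lambda(L-s)}$. By~\eqref{eq:normal} the error in the equation is
$$
[F((c,0),0)-F(\tilde z,\delta)](0,\delta)+\sum_\pm[F(z^\pm,0)-F(\tilde z,\delta)](\xi^\pm,0).
$$
Its $L^2$-norm on a unit interval around $s$ is at most
$$
C\big(\delta(\delta+\mu_-+\mu_+)+\delta s\,\mu_-+\delta(L-s)\mu_++\mu_-\mu_+\big).
$$
We divide by $\mu$, using $\mu\ge\sqrt{\delta\mu_\pm}$ and $\mu\ge\sqrt{\mu_-\mu_+}$. The result is at most $C(\sqrt\delta+e^{-\lambda L/2})$, and by~\eqref{eq:stable} so is $\|\tilde z-z_{\delta,L}\|$. The distance from $\tilde z$ to $z^{\delta L}$ obeys the same bound. To see this, compare $\tilde z$ with $z^\pm$ within $\min(L/2,\delta^{-1/2})$ of the ends of $[0,L]$, and with $c$ elsewhere. For $L=\infty$ we treat the two halves separately in the same way.

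Letting $L\to\infty$ with $\delta L$ and $\delta'L$ fixed, we deduce from \eqref{eq:a}--\eqref{eq:c} that
\begin{equation}\label{eq:d}
\dist(z^T,z^{T'})\le C|T-T'|,\qquad\dist(z^T,z^\infty)\le Ce^{-\kappa T/2}.
\end{equation}
Together with Step~4, these estimates show that the family is continuous in the parameters, uniformly in $b$, and Lipschitz in $b$. This proves (iii) and the uniform continuity required in (iv).

\emph{Step 6: the coordinate $t$.} Put $\vartheta:=\delta L^2/(1+\delta L^2)$. For $\delta>0$ we have
$$
t\p_t=(2\vartheta-1)L\p_L,\qquad\delta\p_\delta\big|_t=\delta\p_\delta\big|_L-\vartheta L\p_L .
$$
All derivatives of $\vartheta$ with respect to $\log\delta$ and $\log L$ are bounded. For $\delta=0$ the field $t\p_t$ is $-L\p_L$ if $t<0$, and $T\p_T$ if $t>0$. Hence Step~4 gives (a) and (b) of Definition~\ref{def:controlled}.

It remains to compare the necks at $(\delta,t)$ and at $(0,t)$. If $t\ge0$, then $T-t=1/L\le\sqrt\delta$, and their distance is $O(\sqrt\delta)$ by~\eqref{eq:b} and~\eqref{eq:d}. If $t<0$, then $\delta L<\sqrt\delta$, so by~\eqref{eq:a} we may replace $z_{\delta,L}$ by $z_{0,L}$. The neck at $(0,t)$ is $z_{0,L_0}$ with $L/L_0=1-\delta L^2$. If $L\le\delta^{-1/4}$, the distance is $O(\sqrt\delta)$ by Step~4. Otherwise both necks are within $O(\sqrt\delta)$ of $z^0$, by~\eqref{eq:b}.

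\emph{Step 7: the coordinate $\rho$.} Here $\rho\p_\rho=-L\p_L$ and $\delta\p_\delta|_\rho=\delta\p_\delta|_L-L\p_L$. By~\eqref{eq:conormal}, the difference
$$
g:=e_\pm(\delta,\rho,b)-e_\pm(\delta,0,b)
$$
has bounded derivatives of all orders with respect to $\log\delta$, $\log\rho$ and $b$. By~\eqref{eq:c} and~\eqref{eq:d} it is $O(e^{-\kappa/2\rho})$. The difference quotient argument of Lemma~\ref{lem:calculus}, with an exponentially small step, shows inductively that each of these derivatives is $O(e^{-\kappa'/\rho})$ for some $\kappa'>0$. The same is then true with $\p_\rho$ in place of $\rho\p_\rho$. Extending $g$ by zero to $\rho<0$ gives an extension of $e_\pm$ which satisfies (a) and (b) of Definition~\ref{def:controlled}. Property (c) follows from~\eqref{eq:b}, since $1/L=\delta\rho$.
\end{proof}

\end{document}
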